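\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Eins}{{\mathbf 1}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\id}{{\rm id}}
\newcommand{\ind}{^{\rm ind}}
\newcommand{\opp}{^{\rm opp}}
\newcommand{\QED}{\hspace*{\fill}Q.E.D.\vskip2mm}
\newcommand{\head}[1]{\vskip3mm\noindent{\bf #1}\par\nobreak\vskip2mm}
\newcommand{\stat}[1]{\vskip2mm\noindent{\bf #1}}
\newcommand{\pf}[1]{\vskip2mm\noindent{\it #1}}

\begin{document}
\title{\bf The Local Algebras of Boundary Conformal QFT:\\
A Short Proof of the Isomorphism Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A possibly non-local extension of a completely rational chiral net
determines a conformal QFT on the half-space and another one on Minkowski
space. Longo and Rehren proved that their local subfactors are isomorphic.
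We give a short proof of this theorem. Compression with a single isometry
expands every local observable into charged intertwiners. It then suffices to
compare products, because the adjoints are preserved automatically.
\end{abstract}

\vskip5mm
MSC: 81T05, 81T40, 46L37

\section{Introduction}

We consider conformal QFT on the half-space $M_+=\{(t,x):x>0\}$, in the
algebraic formulation of Longo and Rehren \cite{LR04}. A double-cone
$O=I\times J$ in $M_+$ is specified by an interval $I$ for $t+x$ and an
interval $J<I$ for $t-x$. Let $K$ be the gap between them, and $L$ the
smallest interval containing both. If $A$ is the net of chiral observables,
then those localized in $O$ generate the algebra $A(I)\vee A(J)$. Further
local observables come from a chiral extension $B\supset A$, which need not be
local. They form the algebra
\begin{equation}\label{ind}
B\ind_+(O)=B(L)\cap B(K)'.
\end{equation}
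The same extension determines a local net $B_2^\alpha\supset A\otimes A$ on
the whole Minkowski plane, by Rehren's $\alpha$-induction construction
\cite{R}. Its local algebras are given by generators and relations. The main
theorem of \cite{LR04} (Thm.\ 4.1 there) states that for completely rational
$A$ the subfactors
\begin{equation}\label{two}
A(I)\vee A(J)\subset B\ind_+(O)\qquad\hbox{and}\qquad
A(I)\otimes A(J)\subset B^\alpha_2(O)
\end{equation}
are isomorphic. Thus the algebraic structure within a double-cone does not
reveal the presence of the boundary.

The proof in \cite{LR04} analyzes the dual canonical endomorphism of the first
subfactor. That its index is finite comes from the split property of the
non-local net $B$, which has to be established first. The form of its
subsectors is found by repeating the argument of \cite[Lemma 31]{KLM}, and
their multiplicities by Frobenius reciprocity. Then the products and the
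adjoints of the charged intertwiners are computed, and the Q-system is
reconstructed from these relations.

Of these steps we keep only the computation of the products. Two elementary
arguments replace the others.

First, let $v$ be the canonical isometry of $A(K)\subset B(K)$. Every
$x\in B\ind_+(O)$ satisfies $x=v^*xv$. If one expands $x$ in generators of
$B(L)\cap A(K)'$ and compresses term by term, the intertwiners between
$\alpha$-induced endomorphisms appear by an explicit formula (Prop.\ 3.3).
Nothing has to be known beforehand about the subfactor.

Second, the resulting map from $B^\alpha_2(O)$ onto $B\ind_+(O)$ is
multiplicative, and this alone forces it to be a $*$-isomorphism (Lemma 3.4).
Its failure to respect adjoints is measured by an automorphism with finitely
many eigenvalues. These are positive, and their powers are eigenvalues again,
so they equal $1$.

In Sect.\ 2 we describe the two constructions and state the results we quote.
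Sect.\ 3 contains the proof. Standard facts on Q-systems and
$\alpha$-induction are collected in two appendices. Besides the general theory
of nets of subfactors \cite{LR95} and the definition of $B_2^\alpha$, we use
one substantial result: the description of the two-interval subfactor of $A$
by Kawahigashi, Longo and M\"uger \cite{KLM}. It is the case $B=A$ of the
theorem, and it is an input of \cite{LR04} as well. No result of \cite{LR04}
is used.

The case of a local extension $B$ is due to Kawahigashi \cite{K}. The
generators \eqref{psi} and the calculation \eqref{prod} of their products are
taken from \cite[Sect.\ 4]{LR04}. Bischoff, Kawahigashi and Longo \cite{BKL}
identified the $\alpha$-induction construction with the categorical full
centre, and in \cite{BKLR} the full centre is described as a relative
commutant in a braided product of extensions. Our passage from
$B(L)\cap A(K)'$ to $B(L)\cap B(K)'$ is in the same spirit, but requires
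neither notion. The compression by $v$ is the familiar conditional expectation
of $A(K)'$ onto $B(K)'$. Results of the kind of Lemma 3.4 are known for
Frobenius algebras in C* tensor categories \cite{NY,CGGH}, and the lemma could
also be derived from the polar decomposition of isomorphisms of operator
algebras \cite{O}; we prove it directly. For theories of Cardy type without
rationality, which we do not treat, see the recent work of Gui \cite{G}.

\section{Two constructions from a chiral extension}

\head{2.1. Geometric preliminaries.}

Intervals are bounded open intervals of $\RR$, and $I_1<I_2$ means that $I_1$
lies to the left of $I_2$. Throughout, $J<K<I$ are the three components of an
interval $L$ with two points removed, and $O=I\times J$.

The one-parameter group of M\"obius transformations preserving $L$ can be used
to move $K$ to the middle of $L$, and a translation then moves the midpoint to
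the origin. All our nets are covariant under these transformations, applied to
$I$ and $J$ simultaneously. We therefore lose nothing by assuming from now on
that $J=-I$.

\head{2.2. The chiral observables.}

Let $A$ be a completely rational local M\"obius covariant net \cite{KLM}: it
is split and strongly additive, and $A(I)\vee A(J)$ has finite index in
$A(L)\cap A(K)'$. Its local algebras are type III factors on a separable
Hilbert space, and Haag duality holds on $\RR$. By the split property we
identify
\begin{equation}
N:=A(I)\vee A(J)=A(I)\otimes A(J).
\end{equation}

DHR endomorphisms are understood to have finite dimension. We write
$T\in\Hom(\rho,\rho')$ if $T\rho(a)=\rho'(a)T$ for all $a\in A$. If $\rho$ and
$\rho'$ are localized in an interval, then $T$ belongs to the algebra of that
interval. There are finitely many irreducible sectors, and we fix a system
$\Delta\ni\id$ of representatives localized in $I$.

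Let $j$ be the adjoint action of the vacuum modular conjugation of
$A(\RR_+)$. It maps $A(I)$ anti-linearly onto $A(J)$. For $\tau\in\Delta$, the
endomorphism $\bar\tau:=j\tau j$ is a conjugate of $\tau$ localized in $J$
\cite{GL}. The map $a\opp\mapsto j(a^*)$ identifies $A(I)\opp$ with $A(J)$,
and $\tau\opp$ with $\bar\tau$.

\stat{2.1 Theorem \cite[Thm.\ 33, Prop.\ 45, eq.\ (15)]{KLM}:}
There are intertwiners $R_\tau\in\Hom(\id,\tau\bar\tau)\subset A(L)$ for
$\tau\in\Delta$, with $R_\id=\Eins$, such that
\begin{equation}\label{span}
A(L)\cap A(K)'=\sum_{\tau\in\Delta}N\,R_\tau
\end{equation}
and
\begin{equation}\label{RR}
R_\tau R_{\tau'}=\sum_{\nu\in\Delta}\sum_f T_f\,j(T_f)\,R_\nu .
\end{equation}
Here $T_f$ runs through an orthonormal basis of isometries in
$\Hom(\nu,\tau\tau')$.

\head{2.3. Chiral extensions.}

As in \cite{LR04}, a {\em chiral extension} of $A$ is a covariant net of
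subfactors $A(I_1)\subset B(I_1)$ in the sense of \cite{LR95}. Thus it carries
a consistent family of vacuum-preserving conditional expectations, and it is
{\em relatively local}: $B(I_1)$ commutes with $A(I_2)$ when $I_1$ and $I_2$
are disjoint. The net $B$ need not be local. We suppress the representation of
$A$ on the Hilbert space of $B$, and write $A$ and $B$ also for the unions of
the local algebras.

The extension is {\em irreducible} if $A(I_1)'\cap B(I_1)=\CC\Eins$. Its index
is then finite, cf.\ \cite[Prop.\ 2.3]{KL}; this is already presupposed in the
definition of $B_2^\alpha$. We fix such an extension, and define $B\ind_+(O)$
by \eqref{ind}.

\stat{2.2 Proposition \cite[Sects.\ 2.7, 3, 4]{LR95}:}
For every interval $I_1$ there are an isometry $v^{I_1}\in B(I_1)$ and a
$*$-homomorphism $\gamma^{I_1}:B\to A$ such that

(i) $v^{I_1}b=\gamma^{I_1}(b)\,v^{I_1}$ for all $b\in B$;

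(ii) the restriction $\theta^{I_1}$ of $\gamma^{I_1}$ to $A$ is a DHR
endomorphism localized in $I_1$;

(iii) if $I_2\supset I_1$, every element of $B(I_2)$ is of the form
$a\,v^{I_1}$ with a unique $a\in A(I_2)$.
\vskip2mm

Let $I_1\subset L$ be disjoint from $I$. For $a\in A(L)$ and $a_1\in A(I_1)$,
relative locality gives $[av^I,a_1]=[a,a_1]v^I$. By (iii), therefore,
\begin{equation}\label{rel}
B(L)\cap A(I_1)'=\big(A(L)\cap A(I_1)'\big)\,v^I .
\end{equation}

Every DHR endomorphism $\rho$ has two extensions $\alpha^\pm_\rho$ to $B$
(App.\ B). With the sign convention of \cite{LR04}, $\alpha^+_\rho$ acts
trivially to the right of the localization interval of $\rho$, and
$\alpha^-_\rho$ acts trivially to its left. For $\sigma$ and $\tau$ localized
in $I$, we denote by $\Hom(\alpha^+_\tau,\alpha^-_\sigma)$ the space of
operators in $B(I)$ which intertwine the restrictions to $B(I)$. By Lemma B.2,
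one obtains the same space with $L$ in place of $I$.

\head{2.4. The $\alpha$-induction construction.}

For each pair $\sigma,\tau\in\Delta$ choose a basis of the finite-dimensional
space $\Hom(\alpha^+_\tau,\alpha^-_\sigma)$. We label all these basis elements
by a single index,
\[
t_p\in\Hom(\alpha^+_{\tau_p},\alpha^-_{\sigma_p}),\qquad t_0=\Eins,\quad
\sigma_0=\tau_0=\id .
\]
Rehren's normalization is $t_p=d(\tau_p)^{1/2}\phi_p^*$, where the $\phi_p$
are orthonormal for the inner product given by the standard left inverse of
$\alpha^-_{\sigma_p}$. It plays no role in our arguments.

The monoidal product $t_p\alpha^+_{\tau_p}(t_q)$ belongs to
$\Hom(\alpha^+_{\tau_p\tau_q},\alpha^-_{\sigma_p\sigma_q})$. Decomposing
$\sigma_p\sigma_q$ and $\tau_p\tau_q$ into irreducibles, one obtains unique
numbers $c^r_{pq,ef}$ with
\begin{equation}\label{tt}
t_p\,\alpha^+_{\tau_p}(t_q)=\sum_{r,e,f}c^r_{pq,ef}\;T_e\,t_r\,T_f^*,
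\end{equation}
where $T_e$ and $T_f$ run through orthonormal bases of
$\Hom(\sigma_r,\sigma_p\sigma_q)$ and $\Hom(\tau_r,\tau_p\tau_q)$,
respectively. Put
\begin{equation}\label{Gamma}
\varrho_p:=\sigma_p\bar\tau_p|_N=\sigma_p\otimes\bar\tau_p,\qquad
\Gamma^r_{pq}:=\sum_{e,f}c^r_{pq,ef}\;T_e\,j(T_f)\in N .
\end{equation}

\stat{2.3 Theorem \cite[Thm.\ 1.4, Cor.\ 1.6]{R}:}
Let $W_p\in N$ be isometries with $\sum_pW_pW_p^*=\Eins$. Then
\begin{equation}\label{Q}
\Theta=\sum_pW_p\,\varrho_p(\cdot)\,W_p^*,\qquad W=W_0,\qquad
X=d(\Theta)^{-\frac12}\sum_{p,q,r}W_p\,\varrho_p(W_q)\,\Gamma^r_{pq}\,W_r^*
\end{equation}
form the Q-system of an irreducible subfactor $N\subset B_2^\alpha(O)$ of
finite index. It is the local subfactor of a local conformal net
$B_2^\alpha\supset A\otimes A$ on Minkowski space.
\vskip2mm

This is the definition of $B_2^\alpha$. The coefficients $\zeta^r_{pq,ef}$ of
\cite{R}, written there as inner products with $\phi_r$, are the numbers
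$d(\Theta)^{-1/2}c^r_{pq,ef}$.

Spelled out as in App.\ A, \eqref{Q} says that every element of
$B_2^\alpha(O)$ has a unique expansion $\sum_pn_p\Psi_p$ with $n_p\in N$, in
terms of operators $\Psi_p$ satisfying
\begin{equation}\label{Psi}
\Psi_0=\Eins,\qquad \Psi_p\,n=\varrho_p(n)\,\Psi_p\quad(n\in N),\qquad
\Psi_p\Psi_q=\sum_r\Gamma^r_{pq}\,\Psi_r .
\end{equation}

\section{Charged intertwiners and the local isomorphism}

We shall prove the theorem of Longo and Rehren in the following form.

\stat{3.1 Theorem:} Let $A$ be a completely rational chiral net, and $B$ an
irreducible, possibly non-local, chiral extension. For every double-cone
$O=I\times J$ within $M_+$, the natural isomorphism
$A(I)\otimes A(J)\to A(I)\vee A(J)$ extends to a $*$-isomorphism
\[
\Phi:B_2^\alpha(O)\to B\ind_+(O).
\]
In particular, the subfactors \eqref{two} are isomorphic.
\vskip2mm

The properties of the first subfactor which were preparatory steps in
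\cite{LR04} now follow from Thm.\ 2.3.

\stat{3.2 Corollary:} $A(I)\vee A(J)\subset B\ind_+(O)$ is an irreducible
subfactor of finite index. Its dual canonical endomorphism is
$\bigoplus_{\sigma,\tau\in\Delta}Z_{\sigma\tau}\,\sigma\bar\tau$, where
$Z_{\sigma\tau}=\dim\Hom(\alpha^+_\tau,\alpha^-_\sigma)$.
\vskip2mm

The isomorphism will send $\Psi_p$ to the operator
\begin{equation}\label{psi}
\psi_p:=t_p\,R_{\tau_p}\in B(L).
\end{equation}
We begin by computing the relative commutant.

\stat{3.3 Proposition:} One has $\psi_p\,n=\varrho_p(n)\,\psi_p$ for $n\in N$,
and
\begin{equation}\label{main}
B(L)\cap B(K)'=\sum_pN\,\psi_p .
\end{equation}

\pf{Proof:} By \eqref{functor},
\begin{equation}\label{Rb}
R_\tau\,b=\alpha^+_\tau\alpha^+_{\bar\tau}(b)\,R_\tau\qquad(b\in B),
\end{equation}
and hence
\[
\psi_p\,b=\alpha^-_{\sigma_p}\alpha^+_{\bar\tau_p}(b)\,\psi_p
\qquad(b\in B(L)).
\]
For $b\in N$ this is the first claim. Since $J<K<I$, both
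$\alpha^+_{\bar\tau_p}$ and $\alpha^-_{\sigma_p}$ act trivially on $B(K)$, so
$\psi_p$ commutes with $B(K)$. So does $N$, by relative locality. This proves
the inclusion $\supset$ in \eqref{main}.

Conversely, let $x\in B(L)\cap B(K)'$. As $x$ commutes with $A(K)$,
\eqref{rel} and \eqref{span} give
\[
x=\sum_{\tau\in\Delta}n_\tau R_\tau\,v^I\qquad(n_\tau\in N).
\]
The isometry $v:=v^K$ commutes with $x$ and with $N$. We compress by $v$, and
move $R_\tau$ to the right with \eqref{Rb}. Because $\alpha^+_{\bar\tau}$
fixes $v^I$ and $v$, the result is
\begin{equation}\label{expand}
x=v^*xv=\sum_{\tau\in\Delta}n_\tau\,s_\tau R_\tau,\qquad
s_\tau:=v^*\,\alpha^+_\tau(v^Iv)\in B(L).
\end{equation}

We claim that $s_\tau\in\Hom(\alpha^+_\tau,\alpha^-_\rho)$, where
$\rho:=\tau\theta^I$ is localized in $I$. Let $b\in B(L)$ and
$a:=\gamma^K(b)\in A$. By Prop.\ 2.2(i),
\[
v^Iv\,b=\theta^I(a)\,v^Iv\qquad\hbox{and}\qquad v^*a=b\,v^* .
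\]
Moreover $\alpha^-_\rho(v)=v$, since $K<I$. Therefore
\[
s_\tau\,\alpha^+_\tau(b)
=v^*\rho(a)\,\alpha^+_\tau(v^Iv)
=\alpha^-_\rho(v^*a)\,\alpha^+_\tau(v^Iv)
=\alpha^-_\rho(b\,v^*)\,\alpha^+_\tau(v^Iv)
=\alpha^-_\rho(b)\,s_\tau ,
\]
which proves the claim.

Finally, decompose $\rho$ by finitely many isometries
$S\in\Hom(\sigma,\rho)\subset A(I)$, with $\sigma\in\Delta$ and
$\sum_SSS^*=\Eins$. By \eqref{functor}, $S^*s_\tau$ belongs to
$\Hom(\alpha^+_\tau,\alpha^-_\sigma)$, so it is a linear combination of the
$t_p$ with $\tau_p=\tau$. Thus $s_\tau R_\tau=\sum_SS\,(S^*s_\tau)R_\tau$ lies
in $\sum_pN\psi_p$, and by \eqref{expand} so does $x$. \QED

The next lemma relieves us of any computation of adjoints.

\stat{3.4 Lemma:} Let $N\subset M$ be an irreducible inclusion of finite index
of type III factors with separable predual, and $N\subset\tilde M$ a unital
inclusion of von Neumann algebras. Let $\Phi:M\to\tilde M$ be linear,
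multiplicative and surjective, and the identity on $N$. Then $\Phi$ is a
$*$-isomorphism.

\pf{Proof:} A non-zero two-sided ideal of $M$ contains a non-zero projection.
The latter is equivalent to $\Eins$, so the ideal is $M$. Hence $\Phi$ is
bijective, and
\[
\beta(m):=\Phi^{-1}\big(\Phi(m^*)^*\big)
\]
defines a linear and multiplicative map $M\to M$ which fixes $N$ pointwise. We
have to show that $\beta=\id$.

Let $\Theta$ be the dual canonical endomorphism of $N\subset M$, and
\[
H:=\{\xi\in M:\ \xi n=\Theta(n)\xi\ \hbox{ for all }n\in N\}.
\]
By App.\ A, $H$ is a finite-dimensional Hilbert space with inner product
$\xi^*\eta\in\CC\Eins$, and $M=NH$. Clearly $\beta(H)\subset H$. For
$0\neq\xi\in H$, the scalar $\xi^*\beta(\xi)$ equals its image under $\Phi$:
\[
\xi^*\beta(\xi)=\Phi(\xi^*)\,\Phi(\xi^*)^*>0 .
\]
So $\beta$ is a positive definite operator on $H$, and there is an orthonormal
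basis $\xi_1,\dots,\xi_l$ of $H$ with $\beta(\xi_i)=\lambda_i\xi_i$ and
$\lambda_i>0$.

Now $M=\sum_iN\xi_i$, and $\beta$ acts on $N\xi_i$ as multiplication by
$\lambda_i$. Hence $\lambda_1,\dots,\lambda_l$ are the only eigenvalues of
$\beta$ on $M$. But $\xi_i$ is an isometry, so for every $k\geq1$ its power
$\xi_i^k$ is a non-zero eigenvector with eigenvalue $\lambda_i^k$. A positive
number with only finitely many distinct powers equals $1$. Thus all
$\lambda_i=1$, and $\beta=\id$. \QED

\pf{Proof of the Theorem:} By Sect.\ 2.1 we may assume $J=-I$. Since
$\alpha^+_{\bar\tau_p}$ fixes $t_q\in B(I)$, we obtain from \eqref{Rb}, and
then from \eqref{tt} and \eqref{RR},
\begin{equation}\label{prod}
\psi_p\psi_q=t_p\,\alpha^+_{\tau_p}(t_q)\,R_{\tau_p}R_{\tau_q}
=\sum_{r,e,f}c^r_{pq,ef}\;T_e\,t_r\,j(T_f)\,R_{\tau_r}
=\sum_r\Gamma^r_{pq}\,\psi_r .
\end{equation}
The second step uses the orthonormality of the $T_f$, and the third uses that
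$j(T_f)\in A(J)$ commutes with $t_r\in B(I)$. Together with $\psi_0=\Eins$ and
the first claim of Prop.\ 3.3, this shows that the $\psi_p$ satisfy the
relations \eqref{Psi}. Hence
\[
\Phi\Big(\sum_pn_p\Psi_p\Big):=\sum_pn_p\psi_p\qquad(n_p\in N)
\]
is a well-defined linear and multiplicative map on $B_2^\alpha(O)$, which is
the identity on $N$. Its image is $B\ind_+(O)$ by \eqref{main}. By Lemma 3.4,
applied to the irreducible subfactor $N\subset B_2^\alpha(O)$, it is a
$*$-isomorphism. \QED

\noindent{\it Remark:} The covariance of $B$ served only to arrange $J=-I$.
Otherwise the proof uses just the relative locality of $B$, Prop.\ 2.2, and
the properties of $\alpha$-induction in App.\ B. Neither the split property of
$B$ nor its modular theory enters.

\section{Conclusion}

The local algebra $B(L)\cap B(K)'$ of the boundary theory arises from the
two-interval algebra of the chiral observables in two steps: multiplication by
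$v^I$, and compression by $v^K$. The endomorphisms $\alpha^+$ and $\alpha^-$
both occur because $K$ lies to the right of $J$ and to the left of $I$. The
resulting generators multiply like the intertwiners between $\alpha^+$ and
$\alpha^-$, and for an irreducible extension of finite index the
multiplication determines the adjoints. This identifies the local algebras
with those of the Minkowski space theory.

\appendix
\section{Q-systems}

We recall some facts from \cite[Sect.\ 2.7]{LR95}. Let $N\subset M$ be an
irreducible inclusion of finite index of type III factors with separable
predual, and $(\Theta,W,X)$ its Q-system in $N$. Then $\Theta$ is the dual
canonical endomorphism, and there is an isometry $V\in M$ with
\begin{equation}\label{V}
Vn=\Theta(n)V\quad(n\in N),\qquad VV=XV,\qquad
W^*V=d(\Theta)^{-\frac12}\Eins .
\end{equation}
Every element of $M$ is of the form $nV$ with a unique $n\in N$.

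By this uniqueness, the space $H$ of all $\xi\in M$ with $\xi n=\Theta(n)\xi$
for $n\in N$ equals $(\Theta(N)'\cap N)V$. It is finite-dimensional because
$\Theta$ has finite dimension, and $M=NH$ because $V\in H$. For
$\xi,\eta\in H$, the product $\xi^*\eta$ lies in $N'\cap M=\CC\Eins$.

For the Q-system \eqref{Q}, put $\Psi_p:=d(\Theta)^{1/2}W_p^*V$. The map
$n\mapsto(nW_p)_p$ is a bijection of $N$ onto the set of tuples in $N$, so
every element of $M$ has a unique expansion $\sum_pn_p\Psi_p$. The first two
relations in \eqref{Psi} are immediate from \eqref{V}, and
\[
\Psi_p\Psi_q=d(\Theta)\,\varrho_p(W_q^*)\,W_p^*\,XV
=\sum_r\Gamma^r_{pq}\,\Psi_r .
\]

\section{$\alpha$-induction}

\stat{B.1 Proposition \cite[Prop.\ 3.9]{LR95}, see also \cite{BE}:}
A DHR endomorphism $\rho$ of $A$ localized in $I_1$ extends to two
$*$-endomorphisms $\alpha^\pm_\rho$ of $B$, which restrict to normal
endomorphisms of $B(I_2)$ for $I_2\supset I_1$. The extension $\alpha^+_\rho$
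is the identity on $B(I_2)$ if $I_2>I_1$, and $\alpha^-_\rho$ is the identity
on $B(I_2)$ if $I_2<I_1$.
\vskip2mm

These properties imply the well-known rules
\begin{equation}\label{functor}
\alpha^\pm_\id=\id,\qquad
\alpha^\pm_{\rho\rho'}=\alpha^\pm_\rho\alpha^\pm_{\rho'},\qquad
T\alpha^\pm_\rho(b)=\alpha^\pm_{\rho'}(b)\,T
\end{equation}
for $T\in\Hom(\rho,\rho')$ and $b\in B$. Indeed, they hold on $A$. By Prop.\
2.2(iii), $B=Av^{I_2}$ for any interval $I_2$. If $I_2$ is far enough to the
right (for $+$) or to the left (for $-$), then $v^{I_2}$ is fixed by all the
endomorphisms involved and commutes with $T$.

The following is also standard (cf.\ \cite[Prop.\ B.3]{LR04}); we include the
proof.

\stat{B.2 Lemma:} Let $\sigma$ and $\tau$ be localized in $I$. An operator
$t\in B(L)$ satisfies $t\alpha^+_\tau(b)=\alpha^-_\sigma(b)t$ for all
$b\in B(L)$ if and only if it belongs to $B(I)$ and satisfies this relation
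for all $b\in B(I)$.

\pf{Proof:} Let $I_1:=L\setminus\bar I$. By strong additivity, $B(L)=A(L)v^I$
is generated by $B(I)$ and $A(I_1)$. Both endomorphisms fix $A(I_1)$
pointwise. So the relation holds on $B(L)$ if and only if it holds on $B(I)$
and $t$ commutes with $A(I_1)$. Haag duality and strong additivity give
$A(L)\cap A(I_1)'=A(I)$. By \eqref{rel}, it follows that
$B(L)\cap A(I_1)'=A(I)v^I=B(I)$. \QED

\end{document}
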